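\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,times}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Assumption}{Assumption}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\Loss}{\operatorname{Loss}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\kT}{k_{\mathrm{TDC}}}
\newcommand{\kA}{k_{\mathrm{AS}}}
\newcommand{\kB}{k_{\mathrm{band}}}
\newcommand{\kS}{k_{\mathrm{SD}}}

\begin{document}

\title{Interactive control of the false discovery proportion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Interactive methods such as AdaPT and adaptive knockoffs learn how to rank the hypotheses from the same data that is used to test them. They control the false discovery rate with the cutoff that one would use for a fixed ranking. We ask whether learning is also free when the false discovery proportion (FDP) must be at most $\alpha$ with confidence $1-\gamma$, and we show that the answer depends on a single number. If the number of still masked decoy wins is withheld from the analyst, then a new procedure, FDP-AS, controls the FDP in finite samples with no data splitting. In regular problems its safety margin tends to $z_\gamma$ standard errors, which is optimal even for a fixed ranking. If that number is disclosed, as the standard protocols allow, then the optimal worst-case margin with $m$ hypotheses is $(1+o(1))\sqrt{2\log\log m}$ standard errors.
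\end{abstract}

\section{Introduction}

In competition-based multiple testing each hypothesis receives a target score and a decoy, or knockoff, score. A label records which of the two won, and the labels of the true nulls behave like fair coins. After ranking the hypotheses we can therefore use the decoy wins near the top of the list to estimate how many of the target wins there are false. This is how the false discovery rate (FDR) is controlled by target-decoy competition (TDC) in mass spectrometry \cite{EG} and by the knockoff filter in variable selection \cite{BC,CFJL}.

The power of this approach depends on the ranking, and side information can often improve it. A genetic variant, for example, comes with a location and with functional annotations, although we rarely know in advance how useful these are. AdaPT \cite{LF}, STAR \cite{LRF} and adaptive knockoffs \cite{RC} find out by interaction. All labels are initially masked. The analyst removes the least promising hypothesis, sees its label, refits any model, and repeats. The analyst may also be told how many target and decoy wins are still masked. Whatever the analyst does, the usual cutoff controls the FDR.

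The FDR is only the mean of the false discovery proportion (FDP). A scientist with a single list of discoveries may instead want $P(\mathrm{FDP}>\alpha)\le\gamma$ \cite{LR}. For a fixed ranking this guarantee is provided by FDP-SD, the stepdown procedure of Luo et al.~\cite{Luo}, which is a competition analogue of the procedure of Guo and Romano \cite{GR}. In effect, FDP-SD adds $z_\gamma=\Phi^{-1}(1-\gamma)$ standard errors to the estimated number of false discoveries.

For a learned ranking there have been two options. The first is to bound the FDP at all cutoffs simultaneously. Katsevich and Ramdas do so for rankings that are built interactively from the top down \cite{KR}, but their bound multiplies the estimated FDP by a constant, about $4.5$ when $\gamma=0.05$. Sharper simultaneous bounds were later derived for fixed rankings \cite{Ebadi,LMG,MBR}. In particular, Meah et al.~\cite{MBR} replace the constant factor by a margin of iterated-logarithm order. The second option is to give up interaction and split the data. RESET, by Freestone et al.~\cite{FNK}, trains on a random part of the decoy wins (half, by default), discards that part, and then applies FDP-SD. Each option pays for learning the ranking. As far as we know, it has been open whether any payment is necessary.

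Here we answer this question, with sharp constants. Call an analyst \emph{informed} if the masked counts are disclosed, and \emph{blind} otherwise. Our ``anchored stepup'' procedure, FDP-AS, controls the FDP for every blind analyst (Theorem~\ref{thm:valid}). When the estimated FDP crosses $\alpha$ in a regular way, its margin tends to $z_\gamma$ standard errors (Theorem~\ref{thm:power}), and no smaller constant is possible. For informed analysts a margin of $(1+o(1))\sqrt{2\log\log m}$ standard errors suffices, and no rule for cutting the ranked list of labels does better in the worst case (Theorem~\ref{thm:lower}). A new procedure is indeed needed: even a blind analyst can drive the error probability of FDP-SD arbitrarily close to one (Proposition~\ref{prop:SD}).

\section{The model}\label{sec:model}

We have null hypotheses $H_1,\dots,H_m$ with labels $L_i=1$ (target win) or $L_i=-1$ (decoy win). Let $N$ be the possibly random set of true nulls. Let $\cG$ be the $\sigma$-field generated by the winning scores, the side information, the analyst's private randomness, the set $N$ and the labels $(L_i)_{i\notin N}$. We make the usual assumption of this literature \cite{RC,FNK}.

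\begin{Assumption}\label{ass}
Given $\cG$, the labels $(L_i)_{i\in N}$ are independent and uniform on $\{-1,1\}$.
\end{Assumption}

The ranking is built from the bottom up. Start with $R_m=\{1,\dots,m\}$. For $k=m,\dots,1$ the analyst chooses $I_k\in R_k$, which gets rank $k$. Its label is revealed, and $R_{k-1}=R_k\setminus\{I_k\}$. Thus $R_k$ is the set of the top $k$ hypotheses in the final ranking. Let $T_k$ and $D_k$ be the numbers of target and decoy wins in $R_k$, and let
\[
\cF_k=\sigma(\cG,L_{I_m},\dots,L_{I_{k+1}}).
\]
We distinguish three increasingly general cases:
\begin{itemize}
\item the ranking is \emph{fixed} if every $I_k$ is $\cG$-measurable;
\item the analyst is \emph{blind} if every $I_k$ is $\cF_k$-measurable;
\item the analyst is \emph{informed} if every $I_k$ is $\sigma(\cF_k,T_m)$-measurable, so that $T_k$ and $D_k$ may be used as well.
\end{itemize}
Any algorithm that is fitted to the scores, the side information and the revealed labels is a blind analyst.

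A \emph{cutoff rule} is a possibly randomized map from the sequence $(L_{I_1},\dots,L_{I_m})$ to an index $\hat k\in\{0,\dots,m\}$. The discoveries are the target wins in $R_{\hat k}$. Let $V_k$ be the number of true null target wins in $R_k$. Throughout we fix $\alpha\in(0,1)$ and $\gamma\in(0,1/2)$. A rule \emph{controls the FDP} for a class of analysts if
\[
P(V_{\hat k}>\alpha T_{\hat k})\le\gamma
\]
for every analyst in the class and every distribution that satisfies Assumption~\ref{ass}.

It is convenient to describe rules in terms of the \emph{surplus}
\[
S_k=\alpha T_k-D_k=\alpha k-(1+\alpha)D_k .
\]
For example, the FDR-controlling cutoff is $\kT=\max\{k:S_k\ge1\}$. Here and below $\max\emptyset=0$.

Finally, let $\xi_1,\dots,\xi_{|N|}$ be the true null labels, listed from the top of the final ranking. Put $X_n=\xi_1+\dots+\xi_n$, and let $d_n=(n-X_n)/2$ be the number of $-1$'s among the first $n$ of them. The true nulls in $R_k$ are the first $\nu_k=|N\cap R_k|$ in this list.

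\section{Controlling the FDP}

\subsection{The uniform band approach}

Even for an informed analyst the $\xi_n$ are independent fair signs (Lemma~\ref{lem:coins}), so a uniform bound on a random walk gives a valid rule. We use the familiar combination of linear boundaries over a geometric grid \cite{HRMS,MBR}. For $\rho>1$ and $0<\beta\le\gamma/2$ let
\begin{equation}\label{eq:g}
g(d)=c+\sqrt{2cd},\qquad c=2\rho\log\frac{2\,(1+\lceil\log_\rho m\rceil)}{\beta}.
\end{equation}
By Lemma~\ref{lem:band}, the event
\[
E=\{|X_n|\le g(d_n)\text{ for all }0\le n\le|N|\}
\]
has probability at least $1-\beta$. On $E$ we have $V_k=d_{\nu_k}+X_{\nu_k}\le D_k+g(D_k)$ for all $k$, so $S_k\ge g(D_k)$ implies $V_k\le\alpha T_k$. Hence the \emph{band rule}
\[
\kB=\max\{k:S_k\ge g(D_k)\}
\]
controls the FDP for all informed analysts.

\subsection{FDP-AS: FDP control via an anchored stepup}\label{sec:AS}

The band protects every cutoff, although usually only a short stretch of cutoffs is in doubt. We would like to spend nearly all of $\gamma$ on that stretch.

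First consider a single cutoff. In an infinite sequence of fair signs let $Y(d)$ be the number of $+1$'s before the $(d+1)$st $-1$, and set $Y(-1)=-\infty$. This is the negative binomial variable that Janson and Su use to bound the number of false discoveries \cite{JS}. For $0<u<1/2$ define
\[
\delta_u(k)=\max\bigl\{d\in\{-1,\dots,k\}:P\bigl(Y(d)>\alpha(k-d)\bigr)\le u\bigr\},
\qquad t_u(k)=\alpha k-(1+\alpha)\delta_u(k).
\]
Then $D_k\le\delta_u(k)$ if and only if $S_k\ge t_u(k)$. Moreover $t_u(k)>0$, because $P(Y(d)>d)=1/2$ for $d\ge0$. The numbers $\delta_\gamma(k)$ are the bounds of Luo et al.~\cite{Luo}. Their FDP-SD starts at the first $k$ with $\delta_\gamma(k)\ge0$ and moves down the list for as long as $D_k\le\delta_\gamma(k)$. We denote its cutoff by $\kS$.

Next consider a window of cutoffs of relative width $\eta\in(0,1)$, and let
\begin{equation}\label{eq:p}
p(u)=\max_{1\le s\le m}P\Bigl(Y(\delta_u(k))>\alpha\bigl(k-\delta_u(k)\bigr)\text{ for some }k\in[(1-\eta)s,s]\Bigr).
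\end{equation}
These boundary crossing probabilities do not involve the data and can be computed by a forward recursion. We take $u$ to be the largest multiple of $\gamma/(2m)$ in $(0,\gamma]$ with $p(u)\le\gamma-\beta$. There is one, since $p(u)\le mu$.

The window is placed by the \emph{anchor}
\[
\hat s=\max\{k:S_k\ge-(1+\alpha)g(D_k)\}.
\]
Coming from the bottom, this is the first index at which the estimated FDP gets close to $\alpha$. FDP-AS uses the band everywhere, and it uses the pointwise bounds within the window:
\[
\kA=\max\Bigl\{k:\ S_k\ge g(D_k),\ \text{ or }\ k\ge(1-\eta)\hat s\text{ and }D_k\le\delta_u(k)\Bigr\}.
\]

\begin{Theorem}\label{thm:valid}
For every $m$, every $\rho,\beta,\eta$ as above and every blind analyst, $P(V_{\kA}>\alpha T_{\kA})\le\gamma$.
\end{Theorem}

The proof is in Supplementary Section~\ref{sup:valid}. The difficulty is that the anchor is computed from the very labels that are then tested. The stepdown proofs in \cite{GR,Luo} reduce the error to one index that does not depend on the true null labels, but here the ranking itself depends on those labels. We construct an unobserved stopping time instead, and show that on $E$ it lies between the cutoff and the anchor. Setting aside a small probability $\beta$ for a preliminary event such as $E$ is the device of Berger and Boos \cite{BB}.

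\subsection{The optimal cost in discoveries}\label{sec:cost}

By construction FDP-AS reports every discovery of the band rule. It also reports every discovery that FDP-SD makes with confidence parameter $u$, whenever the latter's cutoff is at least $(1-\eta)\hat s$. For a sharper comparison we let $m\to\infty$ and use the parameters
\begin{equation}\label{eq:par}
\lambda=\max\{2,\log\log m\},\qquad \rho=1+1/\lambda,\qquad \beta=\gamma/\lambda,\qquad \eta=1/\lambda .
\end{equation}

Consider a sequence of problems, each with its analyst. We say it has a \emph{regular crossing} if there are constants $\zeta,\kappa'>0$ and $\kappa\in(0,1)$, and integers $k_0=k_0(m)\ge m^\zeta$ with $K=\{k:|k-k_0|\le k_0^{2/3}\}\subset\{1,\dots,m\}$, such that:
\begin{itemize}
\item[(R1)] $S_{k_0}=O_P(\sqrt{k_0})$, and $\displaystyle\max_{k\in K}\frac{|S_k-S_{k_0}+\kappa(k-k_0)|}{\sqrt{k_0}+|k-k_0|}\to0$ in probability;
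\item[(R2)] with probability tending to one, $S_k\le-\kappa'(k-k_0)$ for all $k>k_0+k_0^{2/3}$.
\end{itemize}
That is, the surplus passes through zero near $k_0$ with slope $-\kappa$ and does not return. Section~\ref{sec:app} verifies this for a natural model with a learned ranking.

Near the crossing, the standard error of $D_k$ as an estimate of $V_k$ is about $\sqrt{2D_k}\approx v(k_0)$, where $v(k)=\sqrt{2\alpha k/(1+\alpha)}$. By Lemma~\ref{lem:loss}, each standard error of surplus costs about $\Lambda$ discoveries, and we measure losses in this unit:
\[
\Lambda=\frac{(1-\kappa)\,v(k_0)}{\kappa(1+\alpha)},\qquad \Loss(\hat k)=\frac{T_{\kT}-T_{\hat k}}{\Lambda}.
\]

\begin{Theorem}\label{thm:power}
With the parameters \eqref{eq:par}, along every sequence with a regular crossing,
\[
\Loss(\kA)=z_\gamma+o_P(1),\qquad \Loss(\kB)=(1+o_P(1))\sqrt{2\log\log m},
\]
and $\Loss(\kS)\ge z_\gamma-o_P(1)$.
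\end{Theorem}

Neither of the first two expressions can be improved in its class.

\begin{Theorem}\label{thm:lower}
Suppose that a cutoff rule $\hat k$ is given for each $m$.
\begin{itemize}
\item[(a)] If the rules control the FDP for all fixed rankings, then there is a sequence of problems with fixed rankings and a regular crossing such that, for every $y<z_\gamma$,
\[
\liminf_{m\to\infty}P\bigl(\Loss(\hat k)>y\bigr)\ge1-\Phi(y)-\gamma>0 .
\]
\item[(b)] If the rules control the FDP for all informed analysts, then for every $\eps\in(0,1)$ there is a sequence of problems with fixed rankings and a regular crossing such that
\[
\liminf_{m\to\infty}P\Bigl(\Loss(\hat k)\ge(1-\eps)\sqrt{2\log\log m}\Bigr)\ge1-\gamma-\eps .
\]
\end{itemize}
\end{Theorem}

The proofs are in Supplementary Sections~\ref{sup:power} and~\ref{sup:lower}. Part (b) is not restricted to rules that are based on a band: a rule may inspect the whole label sequence. Note also that the loss occurs on problems whose ranking is fixed. The reason is that an informed analyst can wait until the masked true nulls happen to contain too many target wins, and then arrange them so that they look like a weak signal. A rule that resists this analyst must also distrust the real weak signal.

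\section{Extension and Limitation}

\subsection{Conservative nulls and top-down rankings}\label{sec:ext}

Theorem~\ref{thm:valid} still holds if, given $\cG$, the true null labels are independent with $q_i=P(L_i=1\mid\cG)\le1/2$. Such a label can be generated by forcing a decoy win with probability $1-2q_i$ and tossing a fair coin otherwise. Add the forcing indicators to $\cG$ and regard the forced hypotheses as false nulls. Then Assumption~\ref{ass} holds and no $V_k$ changes. In particular, FDP-AS applies to independent p-values whose null distributions are mirror-conservative in the sense of \cite{LF}. In that case the analyst sees $\min(p_i,1-p_i)$ and the label records whether $p_i<1/2$.

In the protocol of \cite{KR} the ranks are filled from the top, and each label is revealed once its hypothesis is placed. The $\xi_n$ are again independent fair signs, so the band rule is valid. Theorem~\ref{thm:lower}(b) holds for this class of analysts too, even if no counts are disclosed (Remark~\ref{rem:top}). So the direction of unmasking matters, and top-down interaction also costs $\sqrt{2\log\log m}$ standard errors.

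\subsection{The stepdown does not survive interaction}

One might hope that FDP-SD itself remains valid for blind analysts, although it was not designed for them. This is not the case.

\begin{Proposition}\label{prop:SD}
For every $\eps>0$ and all large $m$ there are a problem satisfying Assumption~\ref{ass} and a blind analyst for which $P(V_{\kS}>\alpha T_{\kS})\ge1-\eps$.
\end{Proposition}

The proof is in Supplementary Section~\ref{sup:SD}.

\section{Application to a Learned Ranking}\label{sec:app}

Index the hypotheses by an ideal ranking that the analyst does not know. Suppose that the labels are independent with $P(L_i=1)=\theta(i/m)$, where $\theta:[0,1]\to[1/2,1]$ is nonincreasing and Lipschitz. For instance, $H_i$ may be false with probability $2\theta(i/m)-1$, with false nulls always winning. Let
\[
f(t)=\int_0^t\bigl((1+\alpha)\theta(s)-1\bigr)\,ds,
\]
and assume that $f(t_0)=0$ and $\kappa=-f'(t_0)>0$ for some $t_0\in(0,1)$. Let $T^*$ be the number of discoveries that TDC would make if it were given the ideal ranking.

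\begin{Corollary}\label{cor}
Suppose that the analyst uses only nonrandom covariates and the revealed labels, and that $\max_k|I_k-k|/m=o_P(m^{-1/4})$. Then the crossing is regular with $k_0=\lfloor t_0m\rfloor$, and FDP-AS with the parameters \eqref{eq:par} satisfies
\[
T_{\kA}=T^*-z_\gamma\Lambda+o_P(\sqrt m).
\]
\end{Corollary}

The proof is in Supplementary Section~\ref{sup:cor}. Thus learning the ranking at a nonparametric rate costs nothing at order $\sqrt m$. The rate is needed only for power, since Theorem~\ref{thm:valid} holds however badly the analyst learns.

For a concrete case take $\theta(s)=1-s/2$, $\alpha=0.1$ and $\gamma=0.05$. Then $t_0=4\alpha/(1+\alpha)$, $\kappa=\alpha$ and $T^*/m\to4\alpha/(1+\alpha)^2\approx0.331$. FDP-AS gives up about $3.5\sqrt m$ of these discoveries. The bound of \cite{KR} amounts to replacing $\alpha$ by $\alpha/4.49$, which leaves only about $0.085\,m$ discoveries even with the ideal ranking.

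\section{Discussion}

For FDR control it is harmless to show the analyst the current estimate of the FDP. For FDP control, showing it changes the optimal worst-case margin from $z_\gamma$ to $\sqrt{2\log\log m}$ standard errors. Our results therefore suggest a simple design: let the analyst learn from every revealed label, and leave the masked counts to the software that decides when to stop.

The validity of FDP-AS is a finite-sample result, whereas the optimality statements are asymptotic, and the lower bounds concern rules that see only the ranked labels. We have not carried out an empirical study. The parameters \eqref{eq:par} were chosen to keep the proofs short, and they should be tuned for moderate $m$. The proof of Theorem~\ref{thm:valid} works for any nonnegative nondecreasing $g$ with $P(E)\ge1-\beta$, so a numerically calibrated band in the spirit of \cite{Ebadi} can replace \eqref{eq:g}. It would also be useful to know how much can be disclosed for free, for example through a noisy version of the counts.

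\section{Supplementary Material}

\subsection{Notation}

\begin{center}\small
\begin{tabular}{ll}
\hline
$R_k$, $\nu_k$ & the top $k$ hypotheses, and the number of true nulls among them\\
$T_k$, $D_k$, $V_k$ & target wins, decoy wins and true null target wins in $R_k$\\
$S_k$ & the surplus $\alpha T_k-D_k$\\
$\xi_n$, $X_n$, $d_n$ & true null labels from the top, their partial sums and their decoy counts\\
$g$, $E$ & the uniform band and the event that it holds\\
$\delta_u(k)$, $t_u(k)$ & the pointwise bound on $D_k$ and the equivalent bound on $S_k$\\
$\hat s$, $\eta$ & the anchor and the relative width of the window\\
$v(k)$, $\Lambda$ & one standard error, and its cost in discoveries\\
\hline
\end{tabular}
\end{center}

\subsection{FDP-AS in Algorithmic Format}

\begin{enumerate}
\item Compute $g$, $u$ and $\delta_u$ from $m,\alpha,\gamma,\rho,\beta,\eta$. Set $k=m$ and leave $\hat s$ undefined.
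\item If $\hat s$ is undefined and $S_k\ge-(1+\alpha)g(D_k)$, set $\hat s=k$.
\item Stop and report the target wins in $R_k$ if $k=0$, or if $S_k\ge g(D_k)$, or if $\hat s$ is defined, $k\ge(1-\eta)\hat s$ and $D_k\le\delta_u(k)$.
\item Otherwise obtain $I_k$ from the analyst, reveal only $L_{I_k}$, decrease $k$ by one and return to step 2.
\end{enumerate}
Stopping early does not affect the analysis, because the ranking can be defined as the one the analyst would produce if never stopped.

\subsection{Proof of Theorem~\ref{thm:valid}}\label{sup:valid}

\begin{Lemma}\label{lem:coins}
(i) For an informed analyst, $\xi_1,\dots,\xi_{|N|}$ are independent fair signs given $\cG$.
(ii) For a blind analyst and every $s$, $\xi_1,\dots,\xi_{\nu_s}$ are independent fair signs given $\cF_s$.
\end{Lemma}

\begin{proof}
Condition on $\cG$, so that the analyst is deterministic. The sequence $\xi$ determines $T_m$. It also lets us replay the interaction: whenever a true null is removed, its label is the last entry of $\xi$ not yet used. Hence the map $(L_i)_{i\in N}\mapsto\xi$ is injective. It is therefore a bijection between two sets of size $2^{|N|}$, which proves (i).

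For a blind analyst, whether a given history up to $R_s$ occurs is determined by the labels revealed in that history. So given $\cF_s$, the true null labels in $R_s$ are independent fair signs. Applying (i) to the rest of the interaction gives (ii).
\end{proof}

\begin{Lemma}\label{lem:band}
For every informed analyst, $P(E)\ge1-\beta$.
\end{Lemma}

\begin{proof}
Put $\ell=c/(2\rho)$ and $b_j=\sqrt{2\ell\rho^{-j}}$ for $0\le j\le\lceil\log_\rho m\rceil$. Given $\cG$, each of the processes $\exp(\pm b_jX_n-b_j^2n/2)$ is a nonnegative supermartingale starting at $1$. By Ville's inequality and the choice of $c$, with probability at least $1-\beta$ none of them reaches $e^\ell$. In that case, for $\rho^{j-1}<n\le\rho^j$,
\[
|X_n|\le\ell/b_j+b_jn/2\le\sqrt{2\ell\rho^j}\le\sqrt{cn}.
\]
Since $n=2d_n+X_n$, we get $X_n^2\le2cd_n+c|X_n|$, and so $|X_n|\le c+\sqrt{2cd_n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:valid}]
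Let $A_k$ be the number of false null decoy wins in $R_k$. If $R_k$ contained $d$ true null decoy wins, its surplus would be
\[
S_k(d)=\alpha k-(1+\alpha)(A_k+d).
\]
In particular $S_k=S_k(d_{\nu_k})$. Call $k$ \emph{reachable} if there is an integer $d\in[0,\nu_k]$ with
\begin{equation}\label{eq:reach}
|\nu_k-2d|\le g(d)\qquad\text{and}\qquad S_k(d)\ge0 .
\end{equation}
Let $\sigma$ be the largest reachable index; $0$ is always reachable. Both $\nu_k$ and $A_k$ are $\cF_k$-measurable, and $\cF_k\subset\cF_s$ for $k\ge s$. Hence $\{\sigma=s\}\in\cF_s$.

We claim that on $E$,
\begin{equation}\label{eq:sandwich}
\max\{k:S_k\ge0\}\le\sigma\le\hat s .
\end{equation}
For the first inequality, if $S_k\ge0$ then $d=d_{\nu_k}$ satisfies \eqref{eq:reach}. For the second, let $d$ satisfy \eqref{eq:reach} at $k=\sigma$ and put $d^*=d_{\nu_\sigma}\le D_\sigma$. Then $S_\sigma\ge-(1+\alpha)(d^*-d)$. If $d^*\le d$, this gives $S_\sigma\ge0$. Otherwise
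\[
2(d^*-d)=(\nu_\sigma-2d)-(\nu_\sigma-2d^*)\le g(d)+g(d^*)\le2g(D_\sigma).
\]
In both cases $S_\sigma\ge-(1+\alpha)g(D_\sigma)$, so $\sigma\le\hat s$.

Suppose now that $E$ occurs and that $k=\kA$ satisfies $V_k>\alpha T_k$. Then $k\ge1$ and $S_k<g(D_k)$. So $k\ge(1-\eta)\hat s$ and $D_k\le\delta_u(k)$, and the latter implies $S_k>0$. By \eqref{eq:sandwich} the event $F_\sigma$ occurs, where
\[
F_s=\bigl\{D_k\le\delta_u(k)\text{ and }V_k>\alpha T_k\text{ for some }k\in[(1-\eta)s,s]\bigr\}.
\]

Fix $s\ge1$ and condition on $\cF_s$. Extend $\xi_1,\dots,\xi_{\nu_s}$ by independent fair signs. By Lemma~\ref{lem:coins}(ii) the result is an infinite sequence of fair signs, from which we define $Y$. For $k\le s$, the true null labels in $R_k$ form an initial segment of this sequence with at most $D_k$ negative entries. Hence $V_k\le Y(D_k)$. For an index $k$ as in $F_s$ it follows that
\[
Y(\delta_u(k))\ge Y(D_k)\ge V_k>\alpha(k-D_k)\ge\alpha\bigl(k-\delta_u(k)\bigr).
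\]
Thus $P(F_s\mid\cF_s)\le p(u)$ by \eqref{eq:p}, and
\[
P(V_{\kA}>\alpha T_{\kA})\le P(E^c)+\sum_{s=1}^mP(\{\sigma=s\}\cap F_s)\le\beta+p(u)\le\gamma.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:power}}\label{sup:power}

\begin{Lemma}\label{lem:clt}
For fixed $u\in(0,1/2)$, $t_u(k)=(z_u+o(1))v(k)$ as $k\to\infty$. With the parameters \eqref{eq:par}, the level $u_m$ used by FDP-AS tends to $\gamma$, and $t_{u_m}(k)=(z_\gamma+o(1))v(k)$ as $k,m\to\infty$.
\end{Lemma}

\begin{proof}
$Y(d)$ is a sum of $d+1$ independent geometric variables with mean $1$ and variance $2$. If $d=d(k)$ satisfies $\alpha k-(1+\alpha)d=(z+o(1))v(k)$, then $2d\sim v(k)^2$, and by the central limit theorem $P(Y(d)>\alpha(k-d))\to1-\Phi(z)$. This probability is nondecreasing in $d$, so the first claim follows.

Next fix $u<\gamma$, and let $s=s(m)$ attain the maximum in \eqref{eq:p}. If $\eta s<1$, the window is $\{s\}$ and $p(u)\le u$. Along the remaining values of $m$ we have $s\to\infty$, because $\eta\to0$. Uniformly over the window,
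\[
\delta_u(k)=\delta_u(s)+o(s),\qquad t_u(k)=(z_u+o(1))v(s).
\]
By Kolmogorov's maximal inequality, $Y(d)-d$ varies by $o_P(\sqrt s)$ over these values of $d=\delta_u(k)$. The inequality in \eqref{eq:p} reads $Y(\delta_u(k))-\delta_u(k)>t_u(k)$, so the probability there is at most $u+o(1)$. Hence $p(u)\le\gamma-\beta$ for all large $m$. As $p$ is nondecreasing, $u_m\to\gamma$. The last claim follows because $t_u(k)$ is nonincreasing in $u$.
\end{proof}

\begin{Lemma}\label{lem:loss}
Assume a regular crossing.
\begin{itemize}
\item[(i)] If a random index $k'$ lies in $K$ with probability tending to one, then
\[
\Loss(k')=S_{k'}/v(k_0)+o_P\bigl(1+|S_{k'}|/\sqrt{k_0}\bigr).
\]
\item[(ii)] Let $y_m\le\log m$ be bounded below by a positive constant. Let $h_k\ge0$ be random thresholds with $h_k=(1+o_P(1))y_mv(k_0)$ uniformly on $K$. Then $k'=\max\{k:S_k\ge h_k\}$ satisfies $\Loss(k')=(1+o_P(1))y_m$.
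\end{itemize}
\end{Lemma}

\begin{proof}
With probability tending to one, $S_k\ge\kappa k_0^{2/3}/2$ at the left end of $K$, while $S_k<0$ at its right end and beyond. Hence $\kT\in K$. Since $S_k$ decreases by at most one in a step, $1\le S_{\kT}<2$. For $k'\in K$, (R1) gives
\begin{equation}\label{eq:invert}
\kappa(k'-k_0)=S_{k_0}-S_{k'}+o_P\bigl(\sqrt{k_0}+|S_{k'}|\bigr).
\end{equation}
Apply this to both $k'$ and $\kT$, and use $(1+\alpha)T_k=k+S_k$. We obtain
\[
(1+\alpha)(T_{\kT}-T_{k'})=(1/\kappa-1)S_{k'}+o_P\bigl(\sqrt{k_0}+|S_{k'}|\bigr),
\]
which is (i). In (ii), $y_mv(k_0)=o(k_0^{2/3})$ because $k_0\ge m^\zeta$. So with probability tending to one $k'$ and $k'+1$ lie in $K$, and $h_{k'}\le S_{k'}<h_{k'+1}+1$. Now apply (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Under \eqref{eq:par} we have $c=(2+o(1))\log\log m$. By (R1), $2D_k=(1+o_P(1))v(k_0)^2$ uniformly on $K$, so there $g(D_k)=(1+o_P(1))\sqrt c\,v(k_0)$. Lemma~\ref{lem:loss}(ii) gives the claim for the band rule. The claim for FDP-SD follows from $\kS\le\max\{k:S_k\ge t_\gamma(k)\}$ and Lemmas~\ref{lem:clt} and~\ref{lem:loss}(ii).

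For $k>k_0+k_0^{2/3}$ we have $k-k_0\ge k^{2/3}/2$, whereas $g(D_k)\le g(k)=o(k^{2/3})$ uniformly. By (R2), $\hat s\le k_0+k_0^{2/3}$ with probability tending to one. Since $\eta k_0^{1/3}\to\infty$, every $k\in K$ then satisfies $k\ge(1-\eta)\hat s$. So on $K$ the threshold that FDP-AS applies to $S_k$ is
\[
\min\{g(D_k),t_{u_m}(k)\}=(1+o_P(1))z_\gamma v(k_0).
\]
Its thresholds elsewhere are positive, and Lemma~\ref{lem:loss}(ii) completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sup:lower}

We construct problems with fixed rankings whose crossings lie at widely separated scales. We then show that one informed analyst can imitate a mixture of these problems. Throughout, $m$ is large and $o(1)$ terms are uniform in the scale indices $i,j$.

\paragraph{The rankings.}
Fix $\omega>0$ and put $r=2\alpha/(1-\alpha)$ and $\kappa=(1-\alpha)/2$. For an integer $1\le J\le(\log m)^{1-\eps'}$, where $\eps'>0$ is fixed, let
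\[
a_j=\lceil\sqrt m\rceil\lceil\log m\rceil^{2j},\qquad n_j=\lceil(1+\omega)ra_j\rceil\qquad(0\le j\le J).
\]
Then $a_J+n_J=m^{1/2+o(1)}$. Under the distribution $P_0$ there are $a_J$ \emph{signals}, meaning false nulls with label $+1$. The other hypotheses are true nulls, which we call \emph{coins} and number $1,\dots,m-a_J$. Every ranking below keeps the coins in this order, and we write $\xi_n$ for their labels and $X_n$ for the partial sums. \emph{Block} $i$ consists of the coins $n_{i-1}+1,\dots,n_i$.

For $1\le j\le J$ the ranking $O_j$ lists, from the top:
\begin{itemize}
\item $a_j$ signals, followed by the coins $1,\dots,n_j$;
\item for $i=j+1,\dots,J$, block $i$ followed by $a_i-a_{i-1}$ signals;
\item the remaining coins.
\end{itemize}
If the top $k$ positions hold $a$ signals and $n$ coins, then
\begin{equation}\label{eq:S}
T_k=a+\tfrac12(n+X_n),\qquad S_k=X_n-\kappa(n+X_n-ra).
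\end{equation}
Moreover,
\begin{equation}\label{eq:below}
n\ge(1+\omega)ra\qquad\text{whenever }k\ge a_j+n_j .
\end{equation}

\paragraph{The problems.}
Let $0\le x\le\sqrt{2\log\log m}$ and $\tau_j=x/\sqrt{n_j}$. The problem $P_j$ has the fixed ranking $O_j$, and each coin of block $j$ is independently replaced, with probability $\tau_j$, by a false null with label $+1$. Assumption~\ref{ass} holds. We keep the word ``coin'' and the notation $\xi_n,X_n$ for these positions, so \eqref{eq:S} still applies. The labels have density
\[
\ell_j=\prod_{n\in\text{block }j}(1+\tau_j\xi_n)
\]
with respect to their law under $P_0$. Since $0\le E_jX_n\le x\sqrt n$, Hoeffding's inequality and a union bound show that
\[
G=\bigl\{|X_n|\le\sqrt n\,(\log m)^{3/4}\text{ for all }n\bigr\}
\]
has probability $1-o(1)$ under $P_0$ and under each $P_j$.

For any choice of $j=j(m)$, the problems $P_j$ have a regular crossing. To see this, let $k_0$ be the integer nearest to the point where $E_jS_k$ crosses zero within block $j$. By \eqref{eq:S}, $k_0=(1+r)a_j+O(x\sqrt{a_j})$, and hence $v(k_0)^2\sim ra_j$. The positions in $K$ all belong to block $j$, where $S_k$ has independent bounded increments with mean $-\kappa+O(\tau_j)$. Chebyshev's and Kolmogorov's inequalities give (R1). On $G$ we have $S_k=-\kappa(k-k_0)+O(\sqrt{k_0}\log m)$ for $k_0\le k\le a_j+n_j$. For larger $k$, \eqref{eq:S} and \eqref{eq:below} bound $S_k$ by a negative constant times $k$. This gives (R2).

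\paragraph{A dilemma for the rule.}
Let $B_j$ be the event that the rule, applied to the labels in the order $O_j$, reports more than $a_j/(1-\alpha)=a_j+ra_j/2$ discoveries.

First, under $P_0$ with the ranking $O_j$,
\begin{equation}\label{eq:err}
B_j\cap G\subset\{V_{\hat k}>\alpha T_{\hat k}\}.
\end{equation}
Indeed, if $\hat k\le a_j+n_j$, then at most $a_j<(1-\alpha)T_{\hat k}$ discoveries are signals. For larger $\hat k$, \eqref{eq:below} and $G$ give $V_{\hat k}=(n+X_n)/2>ra/2=\alpha a/(1-\alpha)$, which is again an error.

Second, let $k'$ be the last index with $T_{k'}\le a_j/(1-\alpha)$. Then
\begin{equation}\label{eq:noerr}
\Loss(\hat k)\ge\Loss(k')\qquad\text{on }B_j^c .
\end{equation}
On $G$ we have $k'=a_j+n'$, where $ra_j-2<n'+X_{n'}\le ra_j$ and so $n'=ra_j+O(\sqrt{a_j}\log m)$. Thus $k'\in K$, and $S_{k'}=X_{n'}+O(1)$ by \eqref{eq:S}. By Kolmogorov's inequality, under $P_j$,
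\begin{equation}\label{eq:Sk}
S_{k'}=X_{\lfloor ra_j\rfloor}+o_P(\sqrt{a_j}).
\end{equation}

\begin{proof}[Proof of (a)]
Take $J=1$ and $x=0$, so that $P_1$ is $P_0$ with the fixed ranking $O_1$. By \eqref{eq:err}, $P_1(B_1)\le\gamma+o(1)$. By \eqref{eq:Sk} and Lemma~\ref{lem:loss}(i), $\Loss(k')$ is asymptotically standard normal. Now use \eqref{eq:noerr}.
\end{proof}

\begin{proof}[Proof of (b)]
Choose $\omega>0$ and $C>0$ such that $(1-\eps/2)/\sqrt{1+\omega}>1-\eps$ and $\gamma/(1-e^{-C})<\gamma+\eps$. Put
\[
x=(1-\eps/2)\sqrt{2\log\log m},\qquad M'=\exp(x^2/2+x^{3/2}),\qquad M=xM',\qquad J=\lceil CM\rceil .
\]
Then $J=(\log m)^{(1-\eps/2)^2+o(1)}$ is admissible. Under $P_j$,
\[
X_{\lfloor ra_j\rfloor}=(1+o_P(1))\,\tau_jra_j=(1+o_P(1))\,x\,v(k_0)/\sqrt{1+\omega}.
\]
By \eqref{eq:Sk} and Lemma~\ref{lem:loss}(i), $\Loss(k')=(1+o_P(1))x/\sqrt{1+\omega}$ along any sequence $j(m)$. In view of \eqref{eq:noerr}, it suffices to prove that
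\begin{equation}\label{eq:goal}
\min_{1\le j\le J}P_j(B_j)\le\frac{\gamma}{1-e^{-C}}+o(1).
\end{equation}

We define an informed analyst under $P_0$, whose side information identifies the signals and the numbering of the coins. The analyst first removes the coins beyond $n_J$, and then goes through the stages $i=J,\dots,1$. At the start of stage $i$ the masked hypotheses are $a_i$ signals and the coins $1,\dots,n_i$, so the disclosed count determines $X_{n_i}$. With probability
\[
\psi_i=\frac1M\min\Bigl\{\exp\bigl(\tau_iX_{n_i}-x^2/2\bigr),\,M'\Bigr\}\le\frac1x
\]
the analyst \emph{commits}, removing all the coins and then the signals. The final ranking is then $O_i$. Otherwise the analyst removes $a_i-a_{i-1}$ signals, then block $i$, and moves to the next stage. If no commitment is made, the remaining coins are removed, followed by the remaining signals. The rule controls the FDP for this analyst, so \eqref{eq:err} gives
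\begin{equation}\label{eq:sum}
\gamma\ge\sum_{j=1}^JE_0\Bigl[\psi_j\prod_{i>j}(1-\psi_i)\,1_{B_j\cap G}\Bigr].
\end{equation}

The commitments perform approximate rejection sampling. On $G$ we have $\tau_i|X_{n_{i-1}}|=O(x(\log m)^{-1/4})=o(1)$, so a Taylor expansion gives
\[
\log\ell_i=\tau_i(X_{n_i}-X_{n_{i-1}})-\tfrac12\tau_i^2(n_i-n_{i-1})+O(n_i\tau_i^3)=\tau_iX_{n_i}-x^2/2+o(1).
\]
Hence on $G$ we have $\psi_i=(1+o(1))\phi_i$, where $\phi_i=\min\{\ell_i,M'\}/M$.

We need two estimates under $P_j$. First, $\log\ell_j$ has mean $x^2/2+o(1)$ and variance $O(x^2)$. So $P_j(\ell_j>M')=O(1/x)$ by Chebyshev's inequality. Second, the variables $\phi_i$ with $i\ne j$ are independent and have the same laws as under $P_0$. They satisfy $E_j\phi_i\le1/M$ and $0\le\phi_i\le1/x$. Therefore $\sum_{i>j}\phi_i$ has mean at most $(J-j)/M$ and variance at most $J/(xM)=o(1)$. It follows that with $P_j$-probability $1-o(1)$,
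\[
\prod_{i>j}(1-\psi_i)\ge(1-o(1))\,e^{-(J-j)/M}.
\]

On $G\cap\{\ell_j\le M'\}$ we have $\psi_j=(1+o(1))\ell_j/M$. Restrict the $j$th term of \eqref{eq:sum} to this event and change the measure to $P_j$. The two estimates give
\[
\gamma\ge\frac{1-o(1)}M\sum_{j=1}^Je^{-(J-j)/M}\bigl(P_j(B_j)-o(1)\bigr).
\]
Since $M^{-1}\sum_{j=1}^Je^{-(J-j)/M}\to1-e^{-C}$, this proves \eqref{eq:goal}.
\end{proof}

\begin{Remark}\label{rem:top}
For top-down analysts, reorder the first $a_j+n_j$ positions of $O_j$ as follows: $a_1$ signals and the coins $1,\dots,n_1$, and then, for $i=2,\dots,j$, $a_i-a_{i-1}$ signals followed by block $i$. The sets $R_k$ with $k\ge a_j+n_{j-1}$ do not change, so regularity and \eqref{eq:err}--\eqref{eq:Sk} still hold. A top-down analyst meets the stages in the order $1,\dots,J$, knows $X_{n_i}$ from the revealed labels at the end of stage $i$, and can then commit to $O_i$ with probability $\psi_i$. The proof goes through with $\prod_{i<j}$ in place of $\prod_{i>j}$ and $j-1$ in place of $J-j$.
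\end{Remark}

\subsection{Proof of Proposition~\ref{prop:SD}}\label{sup:SD}

\begin{proof}
Use $P_0$ from Section~\ref{sup:lower} with $\omega=1$ and a fixed $J$. The analyst first removes the coins beyond $n_J$. At stage $i=J,\dots,1$ the analyst removes block $i$ and then commits if
\[
X_{\lfloor ra_i\rfloor}-X_{n_{i-1}}\ge(z_\gamma+1)\sqrt{ra_i}.
\]
This condition involves only revealed labels, so the analyst is blind. On committing, the analyst removes the remaining coins and then the signals. Otherwise the analyst removes $a_i-a_{i-1}$ signals and continues. The $J$ conditions are independent, so the probability of some commitment tends to $1-\Phi(z_\gamma+1)^J$.

After a commitment at stage $j$, the top $a_j+n_j$ positions are those of $O_j$. Define $n'$ as in Section~\ref{sup:lower}. We check that, outside an event of probability $o(1)$, FDP-SD passes all its comparisons up to position $a_j+n'+1$. For $k\le a_j$ this holds because $D_k=0$. For $k=a_j+n$ with $n\le ra_j-a_j^{2/3}$, \eqref{eq:S} and $G$ give $S_k\ge\kappa a_j^{2/3}/2>t_\gamma(k)$. For the remaining $n\le n'+1$ we have $n+X_n\le ra_j+2$. So by \eqref{eq:S}, Kolmogorov's inequality and the commitment, uniformly in these $n$,
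\[
S_k\ge X_n-1\ge(z_\gamma+1-o_P(1))\sqrt{ra_j},\qquad\text{whereas}\qquad t_\gamma(k)=(z_\gamma+o(1))\sqrt{ra_j}.
\]
On the other hand $S_{a_j+n_j}<0$ on $G$, so $\kS<a_j+n_j$. Thus FDP-SD reports more than $a_j/(1-\alpha)$ discoveries, of which only $a_j$ are signals, and its FDP exceeds $\alpha$. Choosing $J$ with $\Phi(z_\gamma+1)^J<\eps$ completes the proof.
\end{proof}

\subsection{Proof of Corollary~\ref{cor}}\label{sup:cor}

\begin{proof}
Choose integers $w=o(m^{3/4})$ such that the event $W=\{\max_k|I_k-k|\le w\}$ has probability tending to one. On $W$, the set $R_k$ contains every $i\le k-w$ and no $i>k+w$. Put $e_i=1_{\{L_i=1\}}-\theta(i/m)$ and $Z_k=\sum_{i\in R_k}e_i$. As $\theta$ is Lipschitz and $|R_k|=k$, on $W$ we have, uniformly in $k$,
\[
S_k=mf(k/m)+(1+\alpha)Z_k+O(1+w^2/m),
\]
and the last term is $o(\sqrt m)$.

As $k$ decreases, $Z_m-Z_k=\sum_{j>k}e_{I_j}$ is a martingale with bounded increments, for the filtration generated by the revealed labels. Since $Z_m=O_P(\sqrt m)$, Doob's inequality gives $\max_k|Z_k|=O_P(\sqrt m)$ and $\max_{k\in K}|Z_k-Z_{k_0}|=o_P(\sqrt m)$. Also $mf(k/m)=-\kappa(k-k_0)+O(m^{1/3})$ on $K$, and $mf(k/m)\le-\kappa(k-k_0)+O(1)$ everywhere by concavity. Hence (R1) and (R2) hold. The same argument applies to the ideal ranking.

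It remains to compare the two rankings. On $W$,
\[
Z_{k_0}-\sum_{i\le k_0}e_i=\sum_{k_0<i\le k_0+w}e_i-\sum_{j>k_0}e_{I_j}1_{\{k_0-w<I_j\le k_0+w\}} .
\]
Each sum on the right has second moment at most $2w$. So the values of $S_{k_0}$ for the two rankings differ by $o_P(\sqrt m)$. By \eqref{eq:invert} so do their TDC cutoffs, and therefore $T_{\kT}=T^*+o_P(\sqrt m)$. Theorem~\ref{thm:power} now gives the result.
\end{proof}

\end{document}
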